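\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tor}{{\mathbb{T}^d}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\sys}{\mathrm{S}}
\newcommand{\res}{\mathrm{R}}
\newcommand{\lft}{\mathrm{l}}
\newcommand{\rgt}{\mathrm{r}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
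\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\large\bf A Short Proof of Quantum Diffusion with Drift\\ and the Einstein Relation}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
{\footnotesize\noindent{\bf Abstract}: De Roeck, Fr\"ohlich and Schnelli showed that a lattice particle, pulled by a constant force and weakly coupled to a separate Bose reservoir at each site, reaches a non-equilibrium steady state (NESS), diffuses around a non-zero drift, and obeys the Einstein relation. We give a short, self-contained proof. The momentum distribution solves a Volterra equation whose propagator over one kinetic time step is close in norm to a rank-one projection. Perturbation theory for this one bounded operator yields the NESS, the drift and the diffusion tensor. The Einstein relation follows from an exact fluctuation relation. The argument also removes the time averages from the original statements and covers any bounded range of the rescaled force.

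\vspace{5pt}\noindent{\bf KEY WORDS:} quantum diffusion, Einstein relation, Volterra equation, fluctuation relation\par}

\section{Introduction}

A quantum particle confined to one energy band responds to a constant force with Bloch oscillations. It carries a current only if an environment takes up the energy supplied by the force. One then expects a steady drift, diffusive fluctuations around it, and the Einstein relation between mobility and diffusion.

De Roeck, Fr\"ohlich and Schnelli~\cite{I,II} derived this picture from Hamiltonian dynamics. Their particle moves on $\Z^d$, is coupled with strength $\la$ to an independent thermal Bose field at every site, and is driven by a force $F=\la^2\chi$. The case $F=0$ had been treated in~\cite{DFP}; related models are studied in~\cite{BDP,KS}. We know of no proof for $F\ne0$ other than that of~\cite{I,II}. It compares the Laplace transform of the dynamics with the resolvent of a Boltzmann operator. As the force is an unbounded perturbation, this requires an analysis of essential spectra, relatively bounded and asymptotic perturbation theory, and a Tauberian theorem.

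The proof given here stays in the time domain and needs none of these tools. It shows that, for bounded $\chi$ and small $\la$, the momentum distribution converges exponentially fast, the mean position is $vt+\caO(1)$, and the covariance is $Dt+\caO(1)$. Moreover, $D>0$, $F\cdot v>0$ for $F\neq0$, and $\partial v/\partial F=\beta D/2$ at $F=0$. The precise statements are Theorems~\ref{thm:ness}--\ref{thm:einstein}. They rest on three observations.

First, a Wick contraction of the reservoirs acts on the particle as a pair of momentum kicks. Each diagram therefore acts on momentum densities by a translation and a multiplication, and there are no lattice sums to estimate. Summing diagrams gives a Volterra equation on $\mathrm L^1(\tor)$.

Second, once the memory is included in the state, this equation defines a semigroup. At times of order $\la^{-2}$ it is close to the Boltzmann semigroup \emph{in operator norm}, also when $F\ne0$. By Doeblin's argument, it is then close to a rank-one projection.

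Third, for a suitably thermalised initial state, the probabilities of the displacements $x$ and $-x$ have the ratio $\e{\beta F\cdot x}$ at all times. This gives the Einstein relation without differentiating the dynamics in $F$.

Several ingredients are borrowed. The Dyson--Wick expansion and its resummation into irreducible diagrams come from~\cite{DFP,I,II}. The kinetic limit is in the spirit of Davies~\cite{Davies}, and perturbation around it in discrete kinetic time appears in~\cite{DR,DK}. The semigroup of a Volterra equation is due to Miller~\cite{Miller}, and deriving limit theorems from a leading eigenvalue is Nagaev's method~\cite{Nagaev}. That a fluctuation symmetry implies linear response relations is an insight of Gallavotti~\cite{Gallavotti}; see also~\cite{LS}, and~\cite{Kurchan,DR,BDP} for quantum fluctuation relations. No result of these papers is used as an input.

\section{Definition of the model}

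\subsection{Notations and conventions}
The torus $\tor$ carries its normalised Haar measure $\dd k$, and $\int f$ means $\int\dd k\,f(k)$. The symbol $\|\cdot\|$ denotes the $\mathrm L^1$-norm of a function, or an operator norm. We identify $\ell^2(\Z^d)$ with $\mathrm L^2(\tor)$ through $g\mapsto\sum_x\e{-\ii k\cdot x}g(x)$. The position operator is $X=\ii\nabla$, multiplication by $\varphi(k)$ is $M_\varphi$, and $\one_x$, $\one_\La$ are the projections onto a site and a set of sites.

\subsection{The particle and the reservoirs}
Let $\La=\Z^d\cap[-L/2,L/2]^d$. The particle Hamiltonian on $\ell^2(\La)$ is
\[
H_\sys=T-F\cdot X,\qquad T=\one_\La M_\ve\one_\La,\qquad F=\la^2\chi .
\]
Each $x\in\La$ carries a free Bose field with modes $q\in\frac{2\pi}L\Z^d$ and frequencies $\omega(q)=|q|+\delta_{q,0}$. With $H_\res=\sum_{x,q}\omega(q)a^*_{x,q}a_{x,q}$, the full Hamiltonian is
\[
H=H_\sys+H_\res+\la\sum_{x\in\La}\one_x\otimes\Psi_x,\qquad
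\Psi_x=(2\pi/L)^{d/2}\sum_q\phi(q)\,(a_{x,q}+a^*_{x,q}).
\]
The state $\rho_\res=Z_\res^{-1}\e{-\beta H_\res}$ obeys Wick's theorem. For $\Psi_x(z)=\e{\ii zH_\res}\Psi_x\e{-\ii zH_\res}$ and $0\le\im(z'-z)\le\beta$, its two-point function is $\Tr[\rho_\res\Psi_x(z)\Psi_y(z')]=\delta_{x,y}\hat\psi^\La(z'-z)$, where
\begin{equation}\label{eq:psi}
\hat\psi^\La(z)=(2\pi/L)^d\sum_q|\phi(q)|^2\Big(\frac{\e{-\ii z\omega(q)}}{\e{\beta\omega(q)}-1}+\frac{\e{\ii z\omega(q)}}{1-\e{-\beta\omega(q)}}\Big).
\end{equation}

\subsection{Effective dynamics}
A density matrix $\rho_\sys$ on $\ell^2(\Z^d)$ is \emph{exponentially localised} if $|\rho_\sys(x,x')|\le C\e{-\nu(|x|+|x'|)}$ for some $\nu>0$. Let $\rho_\sys^\La$ be its normalised restriction to $\La$. Starting from the \emph{product state} $\varrho=\rho^\La_\sys\otimes\rho_\res$, we set
\begin{equation}\label{eq:rhot}
\rho^\La_t=\Tr_\res\big[\e{-\ii tH}\varrho\,\e{\ii tH}\big],\qquad
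\rho_t=\lim_{L\to\infty}\rho_t^\La,\qquad \langle O(t)\rangle=\Tr[O\rho_t].
\end{equation}
The limit is constructed in Lemma~\ref{lem:tdl}. The velocity operator is $V=\ii[H,X]=\one_\La M_{\nabla\ve}\one_\La$. For $F=0$, its equilibrium autocorrelation is
\[
\Gamma^{ij}(t)=\lim_{L\to\infty}\frac{\Tr[V^i(t)V^j\e{-\beta H}]}{\Tr\e{-\beta H}},\qquad V(t)=\e{\ii tH}V\e{-\ii tH}.
\]
The existence of this limit is part of Theorem~\ref{thm:einstein}.

\subsection{Time-reversal}
As in~\cite{I}, $\ve$ is real and even, and $\phi$ is real and spherically symmetric. Complex conjugation $\Theta$ in the basis of positions and occupation numbers then commutes with every $\one_x$ and with $H$, for every $F$.

\section{Assumptions and Results}

\subsection{Assumptions}
\begin{assumption}\label{assA}\emph{[Dispersion law]}
For some $\delta>0$, $\ve$ is analytic in a neighbourhood of $\{|\im k|\le\delta\}$. For each unit vector $e\in\R^d$, we have $e\cdot\nabla\ve\not\equiv0$.
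\end{assumption}

\begin{assumption}\label{assB}\emph{[Reservoir correlations]}
The form factor $\phi\not\equiv0$ is smooth and square integrable. On the strip $0\le\im z\le\beta$, the functions $\hat\psi^\La$ are uniformly bounded and converge to the function $\hat\psi$ obtained from~\eqref{eq:psi} by replacing the Riemann sum by an integral. On this strip, $|\hat\psi(z)|\le C\e{-g_\res|z|}$ with $g_\res>0$.
\end{assumption}

These hypotheses are among those of~\cite{I}, where $\phi\not\equiv0$ is tacit.

\subsection{Results}
Fix any $R>0$. Throughout, $|\chi|\le R$ and $0<|\la|\le\la_0$. The constants $\la_0,g,c,C>0$ depend only on $\ve,\phi,\beta,R$. The state $\rho_\sys$ is exponentially localised, and error terms $\caO(\cdot)$ for $t\to\infty$ may depend on $\la,\chi,\rho_\sys$.

\begin{theorem}\label{thm:ness}\emph{[Approach to the NESS]}
There is a real-analytic probability density $\zeta=\zeta^{\chi,\la}$ on $\tor$ such that, for all $\rho_\sys$ and all bounded measurable $\varphi$,
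\[
\Big|\langle M_\varphi(t)\rangle-\int\varphi\,\zeta\Big|\le C\|\varphi\|_\infty\,\e{-g\la^2t}.
\]
If $\chi=0$, then $\zeta(k)=\zeta(-k)$.
\end{theorem}

\begin{theorem}\label{thm:diff}\emph{[Drift and diffusion]}
Let $v=v(\chi)=\int\zeta\,\nabla\ve$.
\begin{itemize}
\item[$i.$] There is a real symmetric matrix $D=D(\chi)$, independent of $\rho_\sys$, with $c\la^{-2}\le D\le C\la^{-2}$ and
\[
\langle X(t)\rangle=vt+\caO(1),\qquad
\big\langle(X^i(t)-v^it)(X^j(t)-v^jt)\big\rangle=D^{ij}t+\caO(1).
\]
The law of $(X-vt)/\sqrt t$ in $\rho_t$ tends to the centred Gaussian with covariance $D$.
\item[$ii.$] If $\chi\ne0$, then $\chi\cdot v(\chi)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:einstein}\emph{[Einstein relation]}
The drift is differentiable at $\chi=0$, the function $\Gamma$ exists and is integrable, and
\[
\frac{\partial v^j}{\partial\chi^i}\bigg|_{\chi=0}=\frac{\la^2\beta}{2}\,D^{ij}(0),\qquad
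D^{ij}(0)=\int_\R\dd t\,\Gamma^{ij}(t).
\]
\end{theorem}

Theorems~\ref{thm:ness} and~\ref{thm:diff} contain Theorems~3.2 and~3.3 of~\cite{I}, which assume that $\chi$ is small. Indeed, averaging the first estimate over $[0,t]$ gives the ergodic mean with error $\caO(1/t)$. The Abel limit that defines $D$ in~\cite{I} is $\lim_{s\to\infty}s^{-2}\int_0^\infty\dd t\,\e{-t/s}(Dt+\caO(1))=D$.

Theorem~\ref{thm:einstein} is Theorem~3.4 of~\cite{I}, proved in~\cite{II}, with one normalisation corrected. There, $D$ denotes both the Abel limit and $\frac12\int_\R\Gamma$, which is half of it. The identity $\partial v/\partial\chi=\frac12\la^2\beta\int_\R\Gamma$ is the same in both statements.

\section{Strategy of proofs}

A trace-class operator $\rho$ has a momentum density $[\rho]\in\mathrm L^1(\tor)$, defined by $\int\varphi\,[\rho]=\Tr[M_\varphi\rho]$. Its $\mathrm L^1$-norm is at most the trace norm of $\rho$. For $\ka,\eta\in\C^d$ of length at most $1$, we study
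\begin{equation}\label{eq:tilt}
f_t=\big[\e{\la^2(\ka+\eta)\cdot X}\rho_t\,\e{-\la^2\eta\cdot X}\big],\qquad
G_t(\ka)=\int f_t=\sum_x\e{\la^2\ka\cdot x}\rho_t(x,x).
\end{equation}
If the localisation of $\rho_\sys$ is weak, $\ka$ and $\eta$ are taken correspondingly small. The parameter $\eta$ is needed only to show that $\zeta$ is analytic.

Besides product states, we insert in~\eqref{eq:rhot} the unnormalised \emph{thermalised state} $\varrho_0$, where
\begin{equation}\label{eq:thermalised}
\varrho_y=Z_\res^{-1}\,\e{-\beta H/2}\,\one_y\,\e{-\beta H/2}.
\end{equation}
Here $H$ includes the force. We will show that $\log G_t(\ka)=\la^2t\,u(\ka)+\caO(1)$, with the same analytic function $u$ for both kinds of initial state. The derivatives of $u$ at $0$ give $v$ and $D$. The thermalised state reveals the symmetry $u(\ka)=u(-\beta\chi-\ka)$, which is what links them.

\section{The linear Boltzmann evolution}

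Define rates, a collision operator and a generator on $\mathrm L^1(\tor)$ by
\begin{gather*}
r(k,k')=\int_\R\dd t\,\hat\psi(t)\,\e{\ii t(\ve(k')-\ve(k))},\qquad
(\caC f)(k)=\int\dd k'\,\big(r(k',k)f(k')-r(k,k')f(k)\big),\\
\caL^\ka=-\chi\cdot\nabla+\caC+\ka\cdot\nabla\ve,\qquad \caL=\caL^0 .
\end{gather*}
The Fourier transform of $\hat\psi$ is non-negative by~\eqref{eq:psi}, and it is real-analytic and not identically zero by Assumption~\ref{assB}. As $\ve$ is analytic and not constant, $r$ is continuous, and $r(k,\cdot)$ and $r(\cdot,k)$ are positive almost everywhere for every $k$. The semigroup $\e{\tau\caL}$ preserves positivity and integrals.

\begin{lemma}\label{lem:doeblin}\emph{[Mixing]}
There is an invariant probability density $\zeta_0\ge c$ with
$\|\e{\tau\caL}f-\zeta_0\int f\|\le C\e{-c\tau}\|f\|$.
\end{lemma}

\begin{proof}
The continuous function $(k,k',p)\mapsto\int\dd k''\,r(k,k'')\,r(k''+p,k')$ is strictly positive, hence bounded below. Expand $\e{\caL}$ in the gain term of $\caC$. All terms preserve positivity, and the term with two jumps gives $\e{\caL}f\ge c\int f$ for $f\ge0$. Thus $f\mapsto\e{\caL}f-c\int f$ is a positive operator of norm $1-c$, and $\e{\caL}$ contracts functions of integral zero by this factor. Let $\zeta_0$ be its unique fixed probability density. By uniqueness, $\zeta_0$ is fixed by every $\e{\tau\caL}$, and the claims follow.
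\end{proof}

\begin{lemma}\label{lem:variance}\emph{[Positivity of the variance]}
For each unit vector $e\in\R^d$,
\[
\lim_{\tau\to\infty}\frac1\tau\,(e\cdot\nabla_\ka)^2\Big|_{\ka=0}\log\int\e{\tau\caL^\ka}\zeta_0>0 .
\]
\end{lemma}

\begin{proof}
We use the classical Dirichlet-form expression for the variance (cf.~\cite{Bhattacharya}). Let $w=e\cdot\nabla\ve-\int\zeta_0\,e\cdot\nabla\ve$. The dual generator, acting on continuous functions, is
\[
(\caL^*h)(k)=\chi\cdot\nabla h(k)+\int\dd k'\,r(k,k')\,(h(k')-h(k)).
\]
By Duhamel's formula, the second derivative in the lemma equals $2\int_0^\tau\dd s\,(\tau-s)\int\zeta_0\,w\,\e{s\caL^*}w$. By Lemma~\ref{lem:doeblin}, $h=\int_0^\infty\dd s\,\e{s\caL^*}w$ converges uniformly, and $\caL^*h=-w$. Since $h$ and $\chi\cdot\nabla h$ are continuous, $h^2$ lies in the domain of $\caL^*$, and $\int\zeta_0\,\caL^*(h^2)=0$. The limit is therefore
\[
2\int\zeta_0\,wh=\int\zeta_0\big(\caL^*(h^2)-2h\caL^*h\big)=\iint\dd k\,\dd k'\,\zeta_0(k)\,r(k,k')\,(h(k')-h(k))^2 .
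\]
If this vanished, $h$ would be constant and $w=0$. Then $e\cdot\nabla\ve$ would be constant, hence zero by periodicity, contrary to Assumption~\ref{assA}.
\end{proof}

\section{Expansions}

\subsection{Diagrams and the thermodynamic limit}
We treat both initial states together. Put $b=0$ for the product state. Put $b=\beta/2$ and $\rho_\sys=\one_0$ for the thermalised state. In both cases,
\[
\e{-\ii tH}\varrho\,\e{\ii tH}=BB^*,\qquad
B=Z_\res^{-1/2}\,\e{-\ii tH}\e{-bH}\big((\rho^\La_\sys)^{1/2}\otimes\e{-(\beta/2-b)H_\res}\big).
\]
The factor $\e{-\ii tH}\e{-bH}$ is the evolution along the path in complex time from $\ii b$ through $0$ to $t$. We parametrise this path by arc length $s\in[-b,t]$, so that $s\ge0$ is real time, and expand in the interaction. The Dyson series converges on vectors with finitely many bosons, by the usual bound on field operators. The series for $B$ also converges in Hilbert--Schmidt norm: by Wick's theorem its $n$-th term has norm at most $C_{\La,t}^n\sqrt{(2n-1)!!}/n!$. We may thus evaluate $\Tr_\res BB^*$ term by term.

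Wick's theorem groups the vertices into pairs located at a common site. For each pair we use
\[
\sum_x\one_x\otimes\one_x=\int_\tor\dd p\;\e{\ii p\cdot X}\otimes\e{-\ii p\cdot X}.
\]
Accordingly, a \emph{pair} consists of two times $s<s'$ in $[-b,t]$, a side (left or right) for each of them, and a momentum $p\in\tor$. A \emph{diagram} $\sigma$ is a finite set of pairs. On diagrams with $n$ pairs, $\dd\sigma$ is $1/n!$ times the product measure. The expansion reads
\begin{equation}\label{eq:dyson}
\rho^\La_t=\int\dd\sigma\;w^\La(\sigma)\,A_\lft(\sigma)\,\rho^\La_\sys\,A_\rgt(\sigma)^* .
\end{equation}
Here $A_\lft$ is the evolution generated by $H_\sys$ along the path, interrupted at the left vertices by kicks. The kick is $\e{\ii p\cdot X}$ at the first vertex of a pair and $\e{-\ii p\cdot X}$ at the second. The operator $A_\rgt$ is built in the same way from the right vertices, with $-p$ in place of $p$.

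The weight $w^\La$ is a product over pairs. Up to a phase, each factor is $\la^2\hat\psi^\La(z)$, with $0\le\im z\le2b\le\beta$ and $|\re z|\ge s'-s-b$. For $0\le s<s'$ the factor is
\begin{equation}\label{eq:weights}
\mp\la^2\,\overline{\hat\psi^\La(s'-s)}\quad\text{(first vertex left)},\qquad
\mp\la^2\,\hat\psi^\La(s'-s)\quad\text{(first vertex right)},
\end{equation}
with the minus sign when both vertices are on the same side.

\begin{lemma}\label{lem:tdl}\emph{[Thermodynamic limit]}
Let $\La$ tend to $\Z^d$ through arbitrary translates of the cubes. For small $\theta,\theta'\in\C^d$, the operators $\e{\theta\cdot X}\rho^\La_t\e{\theta'\cdot X}$ converge in trace norm, and the limit is given by~\eqref{eq:dyson} with $\La=\Z^d$. If $\rho_\sys=\one_0$, all $|\theta|,|\theta'|\le\delta/2$ are allowed, and the trace norms are bounded uniformly over all cubes containing $0$. The number $N=\Tr\rho_t$ is positive and independent of $t$.
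\end{lemma}

\begin{proof}
For $|\re\theta|\le\delta$, the operators $T_\theta=\e{\theta\cdot X}T\e{-\theta\cdot X}=\one_\La M_{\ve(\cdot+\ii\theta)}\one_\La$ are uniformly bounded and converge strongly. Their anti-Hermitian part is bounded by $C|\re\theta|$. The operator
\[
Y(z)=\e{\theta\cdot X}\,\e{-\ii zH_\sys}\,\e{-(\theta+\ii zF)\cdot X}\qquad\text{solves}\qquad Y'(z)=-\ii\,Y(z)\,T_{\theta+\ii zF},\quad Y(0)=1 .
\]
Let $A$ be $A_\lft$ or $A_\rgt$. Then $\e{\theta\cdot X}A\,\e{-(\theta+bF)\cdot X}$ is a product of such operators and of unitaries that do not depend on $\La$. For $|\theta|+b|F|\le\delta$ it therefore converges strongly, and
\begin{equation}\label{eq:CT}
\big\|\e{\theta\cdot X}A\,\e{-(\theta+bF)\cdot X}\big\|\le C\e{C|\theta|t},
\end{equation}
whatever the number of kicks. So the integrand of~\eqref{eq:dyson}, with the exponential weights attached, converges in trace norm. Each pair contributes at most $C\la^2$ to $|w^\La|$, and this majorant integrates to at most $\exp(C\la^2(t+b)^2)$. Dominated convergence applies.

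The trace is conserved in finite volume, and $N=1$ for product states. For $\varrho_0$ we compute $N$ at $t=0$. By Jensen's inequality, the empty diagram contributes $\Tr[\one_0\e{-\beta H_\sys}]\ge\e{-\beta\|\ve\|_\infty}$. All other diagrams together contribute at most $C\la^2$.
\end{proof}

\subsection{The Volterra equation}
Now let $\La=\Z^d$, and consider a diagram in a real time interval of length $t$. In momentum space, a kick is a translation, and the free evolution is a translation with velocity $F$ combined with a multiplication. The two kicks of a pair cancel if they are on the same side and agree otherwise. Hence $A_\lft$ and $A_\rgt$ translate by the same total amount.

It follows that $\rho\mapsto A_\lft\rho A_\rgt^*$ induces a map on the densities~\eqref{eq:tilt}. Let $k_\lft(s),k_\rgt(s)$ be the paths that start at $k$, move with velocity $F$, and jump at the kicks of $A_\lft,A_\rgt$. The map moves the value $f(k)$ to the point $k_\lft(t)=k_\rgt(t)$ and multiplies it by
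\begin{equation}\label{eq:multiplier}
\exp\Big(-\ii\int_0^t\dd s\,\big\{\ve\big(k_\lft(s)+\ii\la^2(\ka+\eta)\big)-\ve\big(k_\rgt(s)+\ii\la^2\eta\big)\big\}\Big).
\end{equation}
Its norm on $\mathrm L^1(\tor)$ is thus at most $\e{C\la^2t}$. The empty diagram gives the group $U_t$ generated by $-F\cdot\nabla+m$, where
\begin{equation}\label{eq:m}
m(k)=-\ii\big\{\ve(k+\ii\la^2(\ka+\eta))-\ve(k+\ii\la^2\eta)\big\},\qquad \|m-\la^2\ka\cdot\nabla\ve\|_\infty\le C\la^4 .
\end{equation}
We write $(W_tf)(k)=f(k-tF)$ and $a=g_\res/8$.

\begin{lemma}\label{lem:volterra}\emph{[Volterra equation]}
The density $f_t$ is a mild solution of
\begin{equation}\label{eq:volterra}
\partial_tf_t=(-F\cdot\nabla+m)f_t+\int_0^t\dd s\,K(s)f_{t-s}+I(t).
\end{equation}
The operators $K(s)$ do not depend on the initial state, and $I=0$ for product states. Both $K$ and $I$ are analytic in $(\ka,\eta)$, and
\begin{equation}\label{eq:Kbounds}
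\|K(s)\|+\|I(s)\|\le C\la^2\e{-2as},\qquad
\Big\|\int_0^\infty\dd s\,K(s)W_{-s}-\la^2\caC\Big\|\le C\la^4 .
\end{equation}
\end{lemma}

\begin{proof}
Call the connected components of the union of the intervals $[s,s']$ of a diagram its \emph{clusters}. Let $K(t)$ be the integral over diagrams with the single cluster $[0,t]$, the first and last vertex being pinned at $0$ and $t$. Let $I(t)$ be the contribution to $f_t$ of diagrams whose last vertex is pinned at $t$ and whose last cluster contains $[0,t]$. Diagrams without vertices at positive times contribute $U_tf_0$ to $f_t$. Sorting all other diagrams by their last cluster, we obtain
\[
f_t=U_tf_0+\int_0^t\dd s'\,U_{t-s'}\Big(\int_0^{s'}\dd s\,K(s'-s)f_s+I(s')\Big),
\]
which is the mild form of~\eqref{eq:volterra}.

A pair has weight at most $C\la^2\e{-8a(s'-s)}$. In $K(t)$ and $I(t)$ the pairs cover $[0,t]$, so their lengths add up to at least $t$. We may therefore extract a factor $\e{-4at}$ and keep $C\la^2\e{-4a(s'-s)}$ for each pair. After this we drop the covering condition. A pair with a pinned vertex then contributes at most $C\la^2$. All configurations of the other pairs together contribute at most $\e{C\la^2(t+b)}$, or $\e{C\la^2(t+b)}-1$ if at least one such pair is present. The operator factors are bounded by $C\e{C\la^2t}$, by~\eqref{eq:CT} and~\eqref{eq:multiplier}. This proves the first bound in~\eqref{eq:Kbounds}, and analyticity. It also shows that diagrams with two or more pairs contribute at most
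\[
C\la^4(1+t)\,\e{-4at+C\la^2t}\le C\la^4\e{-2at}
\]
to $K(t)$. Strong continuity of $K(t)$ follows by rescaling the times and dominated convergence.

It remains to compute the one-pair part of $K(t)W_{-t}$. The factor $W_{-t}$ cancels the translation by the force. Setting $F=\ka=\eta=0$ in~\eqref{eq:multiplier} changes the multiplier by at most $C\la^2(t+t^2)\e{C\la^2t}$, which costs $C\la^4$ after integration against the weight. Let $k'$ be the momentum after the first kick. By~\eqref{eq:weights}, the two choices of side for the first vertex add up to
\[
\mp2\la^2\re\big(\hat\psi(t)\,\e{\ii t(\ve(k')-\ve(k))}\big),
\]
whose integral over $t>0$ is $\mp\la^2r(k,k')$. If both vertices are on the same side, the final momentum is $k$, and we get the loss term of $\la^2\caC$. Otherwise it is $k'$, and we get the gain term.
\end{proof}

\section{Analysis of the Volterra equation}

\subsection{The kinetic limit in norm}
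Consider the Banach space of data $\xi=(f,I)$, with $f\in\mathrm L^1(\tor)$, $I:\R_+\to\mathrm L^1(\tor)$ and
\[
\|\xi\|=\|f\|+\frac1{|\la|}\int_0^\infty\dd s\,\e{as}\|I(s)\| .
\]
Picard iteration gives a unique mild solution $f_t$ of~\eqref{eq:volterra} with $f_0=f$, analytic in $(\ka,\eta)$. Set
\[
S_t\xi=(f_t,I_t),\qquad I_t(s)=I(t+s)+\int_0^t\dd s'\,K(t+s-s')f_{s'} .
\]
The function $s\mapsto f_{t+s}$ solves~\eqref{eq:volterra} with data $(f_t,I_t)$, so $S_t$ is a semigroup. For $\xi=(f,I)$ we write $\int\xi=\int f$.

\begin{lemma}\label{lem:kinetic}\emph{[Kinetic limit]}
For each $\tau>0$ there is $C_\tau$ such that $\|S_t\|\le C_\tau$ for $\la^2t\le\tau$, and
\[
\big\|S_{\tau/\la^2}\,\xi-(\e{\tau\caL^\ka}f,0)\big\|\le C_\tau|\la|\,\|\xi\| .
\]
\end{lemma}

\begin{proof}
Let $\la^2t\le\tau$. The $W_t$ are isometries and $\|m\|_\infty+\int_0^\infty\|K\|\le C\la^2$, so Gronwall's inequality gives
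\begin{equation}\label{eq:gronwall}
\|f_t\|\le C_\tau\Big(\|f\|+\int_0^\infty\dd s\,\|I(s)\|\Big).
\end{equation}
By~\eqref{eq:Kbounds}, it follows that $\|(0,I_t)\|\le(\e{-at}+C_\tau|\la|)\|\xi\|$. This proves the first claim and settles the second component in the second claim.

By linearity and~\eqref{eq:gronwall}, the contribution of $I$ to $f_t$ is at most $C_\tau|\la|\|\xi\|$. We may thus assume that $I=0$. Then the derivative of $W_{-t}f_t$ is bounded by $C_\tau\la^2\|f\|$, whence
\begin{equation}\label{eq:key}
\|f_{t-s}-W_{-s}f_t\|\le C_\tau\la^2s\,\|f\|,\qquad 0\le s\le t .
\end{equation}
Insert this into the memory term, extend the integral to $s=\infty$, and use~\eqref{eq:m} and~\eqref{eq:Kbounds}. In the mild sense,
\[
\partial_tf_t=\la^2\caL^\ka f_t+E_t,\qquad\|E_t\|\le C_\tau(\la^4+\la^2\e{-2at})\|f\| .
\]
Duhamel's formula yields $\|f_t-\e{\la^2t\caL^\ka}f\|\le C_\tau\la^2\|f\|$.
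\end{proof}

Estimate~\eqref{eq:key} is the reason why the force causes no difficulty. Evaluating the Laplace transform of $K$ at zero, as in~\cite{I}, amounts to comparing $f_{t-s}$ with $f_t$ itself, and that difference is not small in norm.

\subsection{The leading eigenvalue}
Let $P\xi=(\zeta_0\int\xi,0)$. This is a rank-one projection of norm $1$.

\begin{lemma}\label{lem:eigen}\emph{[Leading eigenvalue]}
There are $\tau_0,r_0>0$ with the following property. For $t_0=\tau_0/\la^2$ and $|\ka|,|\eta|\le r_0$, the operator $S_{t_0}$ has an eigenvalue $\mu$ with a rank-one spectral projection $\Pi$, both analytic in $(\ka,\eta)$, such that
\begin{equation}\label{eq:power}
|\mu-1|<\tfrac14,\qquad\|\Pi-P\|<\tfrac12,\qquad\|S_{t_0}^n-\mu^n\Pi\|\le4^{1-n}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\tau_0$ large (Lemma~\ref{lem:doeblin}), then $r_0$ small, and then $\la_0$ small (Lemma~\ref{lem:kinetic}), so that $\|S_{t_0}-P\|\le1/100$. Outside the open discs of radius $1/4$ around $0$ and $1$,
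\[
\|(z-P)^{-1}\|=\Big\|\frac P{z-1}+\frac{1-P}z\Big\|\le12,\qquad\text{hence}\qquad\|(z-S_{t_0})^{-1}\|\le14 .
\]
Let $\Pi$ be the Riesz projection for the disc around $1$. The resolvent identity gives $\|\Pi-P\|\le\frac14\cdot\frac{12\cdot14}{100}<\frac12$, so $\Pi$ has rank one. Integrating $z^n(z-S_{t_0})^{-1}$ over $|z|=1/4$ gives the last bound. The contour integrals for $\Pi$ and $\mu\Pi$ are analytic in $(\ka,\eta)$.
\end{proof}

Set $u(\ka)=\tau_0^{-1}\log\mu(\ka,\eta=0)$. The same proof applies to $\e{\tau_0\caL^\ka}$ on $\mathrm L^1(\tor)$ and defines $\mu_0(\ka)$ and $u_0(\ka)$.

\begin{lemma}\label{lem:cumulants}\emph{[Cumulants]}
\begin{itemize}
\item[$i.$] We have $u(0)=0$. For either initial state, uniformly for large $t$ and for $\ka$ in a complex neighbourhood of $0$,
\begin{equation}\label{eq:cumulants}
\log\big(G_t(\ka)/N\big)=\la^2t\,u(\ka)+\caO(|\ka|).
\end{equation}
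\item[$ii.$] The Hessian $\nabla^2u(\ka)$ is continuous in $(\ka,\chi)$ for $|\ka|<r_0$, and $c\le\nabla^2u(0)\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
$i.$ Let $\xi=(f_0,I)$ be the data from Lemma~\ref{lem:volterra}. For $t=nt_0+s$ with $0\le s<t_0$, \eqref{eq:power} gives
\begin{equation}\label{eq:G}
G_t(\ka)=\mu^n c_s(\ka)+\caO(4^{-n}),\qquad c_s(\ka)=\int\Pi S_s\xi .
\end{equation}
The functions $c_s$ are analytic near $0$ and bounded uniformly in $s$. Since $G_t(0)=N>0$, we must have $\mu=1$ and $c_s=N$ at $\ka=0$. Thus, near $\ka=0$ and for large $n$, the analytic function $\mu^{-n}G_t/N=c_s/N+\caO(3^{-n})$ differs from $1$ by at most $1/2$. It equals $1$ at $\ka=0$. Taking logarithms gives~\eqref{eq:cumulants}.

$ii.$ Take the product state with $\rho_\sys=\one_0$, for which $\xi=(1,0)$ and $|c_0(\ka)-1|<1/2$. By~\eqref{eq:power},
\[
\mu=\lim_{n\to\infty}G_{(n+1)t_0}/G_{nt_0},
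\]
uniformly in $\la$, $\chi$ and $|\ka|\le r_0$. The same formula holds for $\mu_0$, with $\int\e{n\tau_0\caL^\ka}1$ in place of $G_{nt_0}$. For fixed $n$, the function $G_{nt_0}$ is continuous in $(\ka,\chi)$, by dominated convergence in~\eqref{eq:dyson}. By Lemma~\ref{lem:kinetic}, it tends uniformly to $\int\e{n\tau_0\caL^\ka}1$ as $\la\to0$. Hence $u$ is continuous in $(\ka,\chi)$ and tends uniformly to $u_0$. By Cauchy's formula, the same is true of the Hessians, which are real at $\ka=0$ by~\eqref{eq:cumulants}.

The argument of part $i$, applied to $\int\e{n\tau_0\caL^\ka}\zeta_0$, identifies $e\cdot\nabla^2u_0(0)e$ with the limit in Lemma~\ref{lem:variance}. It is therefore positive. Compactness of $\{|\chi|\le R,\ |e|=1\}$ gives the bounds, after decreasing $\la_0$.
\end{proof}

\section{Proof of main results}

\subsection{Steady state, drift and diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:ness}]
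Let $\ka=\eta=0$, so that $\mu=1$, and let $\zeta$ be the first component of $\Pi(1,0)$. It is the $\mathrm L^1$-limit of the probability densities $[\rho_{nt_0}]$ for the product state with $\rho_\sys=\one_0$. For arbitrary data $\xi$, \eqref{eq:power} shows that $f_{nt_0+s}$ differs from a multiple of $\zeta$ by at most $C4^{-n}\|\xi\|$. With $g=\tau_0^{-1}\log4$, this gives
\begin{equation}\label{eq:relax}
\Big\|f_t-\zeta\int f_t\Big\|\le C\e{-g\la^2t}\|\xi\| .
\end{equation}
The choice $\xi=([\rho_\sys],0)$ proves the estimate in the theorem.

Return to $\rho_\sys=\one_0$. For $\chi=0$, the reflection $x\mapsto-x$ preserves $H$ and the initial state, so $\zeta$ is even. To prove analyticity, take $\ka=0$ and real $\eta$ with $|\eta|\le r_0$. Since $\int f_t=1$, \eqref{eq:power} forces $\mu=1$, and hence $\|f_{nt_0}\|\le C$. By~\eqref{eq:tilt},
\[
\e{\la^2\eta\cdot x}\,\Big|\int\dd k\,\e{\ii k\cdot x}[\rho_{nt_0}](k)\Big|=\Big|\int\dd k\,\e{\ii k\cdot x}f_{nt_0}(k)\Big|\le C .
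\]
Letting $n\to\infty$, we see that the Fourier coefficients of $\zeta$ are bounded by $C\e{-\la^2r_0|x|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}, part $i$]
Differentiate~\eqref{eq:cumulants} at $\ka=0$, using Cauchy's estimates for the error. In the state $\rho_t/N$, the position has mean $t\,\nabla u(0)+\caO(1)$ and covariance $tD+\caO(1)$, where
\[
D=\la^{-2}\,\nabla^2u(0).
\]
The bounds on $D$ are those of Lemma~\ref{lem:cumulants}. Inserting $\ka=\ii p/(\la^2\sqrt t)$, $p\in\R^d$, in~\eqref{eq:cumulants} shows that the characteristic function of $(X-t\nabla u(0))/\sqrt t$ tends to $\e{-p\cdot Dp/2}$. All of this holds for the thermalised state as well.

Finally, the finite-volume identity $X(t)=X+\int_0^t\dd s\,V(s)$ and Lemma~\ref{lem:tdl} give $\langle X(t)\rangle=\langle X(0)\rangle+\int_0^t\dd s\,\langle M_{\nabla\ve}(s)\rangle$. By Theorem~\ref{thm:ness}, $\nabla u(0)=\int\zeta\,\nabla\ve=v$.
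\end{proof}

\subsection{The fluctuation relation}

\begin{lemma}\label{lem:FR}\emph{[Fluctuation relation]}
For the thermalised state, all $t\ge0$ and all $x\in\Z^d$,
\[
\rho_t(x,x)=\e{\beta F\cdot x}\rho_t(-x,-x).
\]
\end{lemma}

\begin{proof}
Let $Q^\La(x,y)=Z_\res^{-1}\|\one_x\,\e{-(\beta/2+\ii t)H}\,\one_y\|_{\mathrm{HS}}^2$, so that $\rho_t^\La(x,x)=Q^\La(x,0)$. Conjugating with $\Theta$ and then taking the adjoint shows that $Q^\La(x,y)=Q^\La(y,x)$. A translation by $-x$ turns $H$ into the Hamiltonian of the cube $\La-x$, minus the constant $F\cdot x$. Hence
\[
Q^\La(x,0)=Q^\La(0,x)=\e{\beta F\cdot x}\,Q^{\La-x}(-x,0).
\]
Now apply Lemma~\ref{lem:tdl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}, part $ii$]
For the thermalised state, Lemma~\ref{lem:FR} bounds the probability of $\{F\cdot X\le-\sqrt t\}$ in $\rho_t/N$ by $\e{-\beta\sqrt t}$. If $F\cdot v\le0$, the central limit theorem and $F\cdot DF>0$ would keep this probability away from zero.
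\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
\emph{Mobility.} For the thermalised state, Lemma~\ref{lem:FR} gives $G_t(\ka)=G_t(-\beta\chi-\ka)$, and~\eqref{eq:G} holds on the whole ball $|\ka|\le r_0$. Let $\beta|\chi|<r_0/2$, and let $\ka$ be so small that $c_0(\ka)\ne0$. The ratios $G_{(n+1)t_0}/G_{nt_0}$ at the two points agree, and letting $n\to\infty$ gives
\[
u(\ka)=u(-\beta\chi-\ka).
\]
In particular $\nabla u(0)=-\nabla u(-\beta\chi)$, and therefore
\[
2v(\chi)=\nabla u(0)-\nabla u(-\beta\chi)=\beta\int_0^1\dd s\,\nabla^2u(-s\beta\chi)\,\chi .
\]
By the continuity in Lemma~\ref{lem:cumulants}, the right side is $\beta\la^2D(0)\chi+o(|\chi|)$. This is the first identity.

\emph{Green--Kubo formula.} Let $F=0$, so that $v=0$. For a family of operators $O_y$, $y\in\La$, put
\[
\langle\!\langle O_y\rangle\!\rangle=\sum_y\Tr[O_y\varrho_y]\Big/\sum_y\Tr\varrho_y .
\]
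Since $\sum_y\varrho_y=Z_\res^{-1}\e{-\beta H}$, this is the Gibbs expectation when $O_y$ does not depend on $y$.

The expansion of $V^j\varrho_0$ differs from that of $\varrho_0$ only by a factor $V^j$ at time $0$ in $A_\lft$. This factor is bounded and converges strongly to $M_{\partial_j\ve}$. So, without exponential weights, the convergence and bounds in Lemmas~\ref{lem:tdl} and~\ref{lem:volterra} persist, with the same kernel $K$ and new data $(f_0,I)$.

Fix $t\ge0$ and a unit vector $e$, and let $O_y$ be $1$, $V^i(t)V^j$ or $(e\cdot(X(t)-y))^2$. Translating $y$ to the origin and using Lemma~\ref{lem:tdl}, we see that $\Tr[O_y\varrho_y]$ is bounded uniformly in $y$ and $\La$. It converges to the infinite-volume value for $y=0$ as the distance from $y$ to the boundary of $\La$ tends to infinity. A boundary layer of fixed width contains a vanishing fraction of the sites. Consequently,
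\[
\Gamma^{ij}(t)=\frac1N\int f_t\,\partial_i\ve,\qquad
\lim_{L\to\infty}\big\langle\!\big\langle(e\cdot(X(t)-y))^2\big\rangle\!\big\rangle=\frac1N\sum_x(e\cdot x)^2\rho_t(x,x)=:\Delta(t),
\]
where $f_t$ belongs to $V^j\varrho_0$ and $\rho_t$ to $\varrho_0$. By~\eqref{eq:relax} and $\int\zeta\,\nabla\ve=0$, the function $\Gamma(t)$ decays exponentially as $t\to\infty$. Stationarity and time-reversal give $\Gamma^{ij}(-t)=\overline{\Gamma^{ji}(t)}=\overline{\Gamma^{ij}(t)}$. Thus $\Gamma$ exists on $\R$, and is symmetric and integrable.

Apply the triangle inequality for the seminorm $\langle\!\langle O_y^*O_y\rangle\!\rangle^{1/2}$ to
\[
e\cdot(X(t)-y)=e\cdot(X-y)+\int_0^t\dd s\;e\cdot V(s),
\]
and let $L\to\infty$. We obtain
\[
\bigg|\Delta(t)^{1/2}-\Big(\int_0^t\!\!\int_0^t\dd s\,\dd s'\;e\cdot\Gamma(s-s')e\Big)^{1/2}\bigg|\le\Delta(0)^{1/2}.
\]
By the proof of Theorem~\ref{thm:diff}, $\Delta(t)=t\,e\cdot D(0)e+\caO(1)$. Dividing by $\sqrt t$ and letting $t\to\infty$ gives $e\cdot D(0)e=\int_\R\dd t\,e\cdot\Gamma(t)e$. Both matrices are symmetric, so $D(0)=\int_\R\dd t\,\Gamma(t)$.
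\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bhattacharya} R.\,N. Bhattacharya, On the functional central limit theorem and the law of the iterated logarithm for Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} 60 (1982), 185--201.

\bibitem{BDP} L. Bruneau, S. De Bi\`evre and C.-A. Pillet, Scattering induced current in a tight-binding band, arXiv:1012.2657.

\bibitem{Davies} E.\,B. Davies, Markovian master equations, \emph{Commun. Math. Phys.} 39 (1974), 91--110.

\bibitem{DR} W. De Roeck, Large deviation generating function for currents in the Pauli--Fierz model, \emph{Rev. Math. Phys.} 21 (2009), 549--585; arXiv:0704.3400.

\bibitem{DFP} W. De Roeck, J. Fr\"ohlich and A. Pizzo, Quantum Brownian motion in a simple model system, arXiv:0810.4537.

\bibitem{I} W. De Roeck, J. Fr\"ohlich and K. Schnelli, Quantum diffusion with drift and the Einstein relation I, arXiv:1306.4366.

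\bibitem{II} W. De Roeck, J. Fr\"ohlich and K. Schnelli, Quantum diffusion with drift and the Einstein relation II, arXiv:1306.4367.

\bibitem{DK} W. De Roeck and A. Kupiainen, `Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion, arXiv:1005.1080.

\bibitem{Gallavotti} G. Gallavotti, Extension of Onsager's reciprocity to large fields and the chaotic hypothesis, \emph{Phys. Rev. Lett.} 77 (1996), 4334--4337.

\bibitem{KS} Y. Kang and J. Schenker, Diffusion of wave packets in a Markov random potential, arXiv:0808.2784.

\bibitem{Kurchan} J. Kurchan, A quantum fluctuation theorem, arXiv:cond-mat/0007360.

\bibitem{LS} J.\,L. Lebowitz and H. Spohn, A Gallavotti--Cohen-type symmetry in the large deviation functional for stochastic dynamics, \emph{J. Stat. Phys.} 95 (1999), 333--365.

\bibitem{Miller} R.\,K. Miller, Volterra integral equations in a Banach space, \emph{Funkcial. Ekvac.} 18 (1975), 163--193.

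\bibitem{Nagaev} S.\,V. Nagaev, Some limit theorems for stationary Markov chains, \emph{Theory Probab. Appl.} 2 (1957), 378--406.

\end{thebibliography}

\end{document}
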